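\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Mf}{\mathcal{M}_{\mathrm{fin}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\Lam}{\mathsf{Lam}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\seme}[1]{\llbracket #1\rrbracket^{\varepsilon}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\ar}{\mathsf{arg}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\MRel}{\mathbf{MRel}}

\title{$\lambda$-Theories of Relational Models via Execution Time and Intersection Types}
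\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study arbitrary reflexive objects of the relational semantics, with no linearity assumption. We prove that they all satisfy an approximation theorem, and that exactly one non-sensible $\lambda$-theory is relational: equality of L\'evy--Longo trees, which is also the least relational theory. Both results extend to weighted relations over continuous semirings without zero divisors. We also exhibit $2^{\aleph_0}$ sensible relational theories that no relational graph model induces.
\end{abstract}

\section{Introduction}

Our aim is to determine which equations between $\lambda$-terms can be validated by the choice of a model in the relational semantics.

By a relational model we mean any reflexive object $(U,\App,\Lam)$ of the category $\MRel$. The objects of $\MRel$ are sets, and an arrow from $A$ to $B$ relates finite multisets over $A$ to elements of $B$. Such an arrow can be read as a power series with Boolean coefficients. The only constraint on a model is $\App\circ\Lam=\mathrm{id}$, so $\App$ and $\Lam$ may have terms of arbitrarily high degree.

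The general results in the literature assume that both series are linear. The relational graph models of \cite{MR}, which include the early examples \cite{BEM,dC}, are given by an injection of $\Mf(U)\times U$ into $U$. Breuvart, Manzonetto and Ruoppolo \cite{BMR} prove that these models satisfy the approximation theorem for B\"ohm trees, and that the least of their theories is equality $\mathcal B$ of B\"ohm trees. Larger classes are the strongly linear models of \cite{PPR} and the linear models of \cite{Man}. The latter validate the Taylor expansion and hence, by \cite{ER}, are sensible: they equate all unsolvable terms. Carraro, Ehrhard and Salibra \cite{CES} obtain non-sensible models by changing the category, allowing infinite multiplicities. To our knowledge, the following questions about $\MRel$ itself have remained open.
\renewcommand{\labelenumi}{\arabic{enumi})}
\begin{enumerate}
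\item Does every relational model satisfy an approximation theorem, and is there a least relational theory?
\item Which non-sensible theories are relational?
\item Is every sensible relational theory the theory of a relational graph model?
\end{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
We answer all three. Every model satisfies the approximation theorem for L\'evy--Longo trees (Theorem~\ref{th:approx}), and equality $\mathcal L$ of these trees is the least relational theory. It is also the \emph{only} non-sensible one: as soon as $\Lam$ has a constant term, the theory is exactly $\mathcal L$, whatever the other coefficients are (Theorem~\ref{th:main}). The third question has a negative answer, with a continuum of counterexamples (Theorem~\ref{th:continuum}). We do not classify the sensible relational theories.

The approximation theorem rests on a bound on execution time. De Carvalho \cite{dC} showed that the size of a non-idempotent type derivation bounds the length of head evaluation, and \cite{BMR} derives approximation from a measure of this kind. We obtain such a bound without linearity by grading the interpretation with a formal parameter. The use of scalars to count reduction steps comes from \cite{LMMP}. The argument works for relations weighted in any continuous semiring, and we give it in that generality.

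Question 2) needs a different argument. In a non-linear model, a head variable may consume auxiliary points in order to be applied. A derivation can exchange these with the points consumed by the arguments, so types do not directly determine subterms. We control the exchange by choosing typings with as few auxiliary points as possible.

The closest result in another semantics is due to Di Gianantonio and Franco \cite{DF}, who show that the game models they consider have only three theories: $\mathcal L$, $\mathcal B$ and $\mathcal H^*$. Longo \cite{Longo} realised $\mathcal L$ in set-theoretical models, and Boudol and Laneve \cite{BL} showed that counting resources discriminates L\'evy--Longo trees. Type systems in which one constant types every abstraction are also familiar (see, for instance, \cite{ADV}). Example~\ref{ex:lazy} reads such a system as a reflexive object, and we claim no novelty for it.

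Section~\ref{s:trees} recalls the trees, Section~\ref{s:sem} the semantics, and Section~\ref{s:types} analyses the type system of an arbitrary relational model. Section~\ref{s:quant} proves the approximation theorem, and Section~\ref{s:qual} the results on theories.

\paragraph*{Notations}
The set of variables is $\mathcal V$. The application of $v$ to $u$ is written $(v)u$, and iterated application $(v)u_1\ldots u_k$. Terms are taken up to $\alpha$-conversion, and $\Omega=(\lambda x.(x)x)\lambda x.(x)x$. The set of finite multisets over $A$ is $\Mf(A)$. We write $[\alpha_1,\ldots,\alpha_n]$ for a multiset, $+$ for the sum of multisets, and $|a|$ for the cardinality of $a$, counted with multiplicities.

\section{L\'evy--Longo trees}\label{s:trees}

A $\lambda$-term is an \emph{abstraction} $\lambda x.u$, a \emph{neutral} term $(x)t_1\ldots t_k$ with $k\ge0$, or a term $(\lambda x.u)v\,t_1\ldots t_k$. Weak head reduction is defined in the last case only:
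\[(\lambda x.u)v\,t_1\ldots t_k\ \to_w\ (u[v/x])t_1\ldots t_k.\]

\begin{definition}[\cite{Levy,Longo}]
The L\'evy--Longo tree of $t$ is the possibly infinite tree given by
\begin{itemize}
\item $\LL(t)=\lambda x.\LL(u)$ if $t\to_w^*\lambda x.u$;
\item $\LL(t)=(x)\LL(t_1)\ldots\LL(t_k)$ if $t\to_w^*(x)t_1\ldots t_k$;
\item $\LL(t)=\bot$ if the weak head reduction of $t$ is infinite.
\end{itemize}
The set $\mathcal A(t)$ of \emph{approximants} of $t$ consists of the finite trees obtained from $\LL(t)$ by replacing some subtrees with $\bot$. We write $\mathcal L$ for the set of equations $t=t'$ such that $\LL(t)=\LL(t')$.
\end{definition}

Normalising the elements of $\mathcal A(t)$ by the rule $\lambda x.\bot\to\bot$ gives exactly the finite approximants of the B\"ohm tree of $t$. We write $\mathcal B$ for equality of B\"ohm trees, $\mathcal H$ for the least sensible $\lambda$-theory, and $\mathcal H^*$ for the greatest consistent one. We have $\mathcal H\subsetneq\mathcal B\subseteq\mathcal H^*$ \cite[Chapter 16]{Bar}. The theory $\mathcal L$ is not sensible, since it separates $\Omega$ from $\lambda x.\Omega$.

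\section{A weighted semantics of $\lambda$-calculus}\label{s:sem}

\subsection{Weighted relations}

A \emph{continuous semiring} is a commutative semiring $\R$, with $0\neq1$, equipped with a partial order such that $0$ is least, directed suprema exist, and sum and product are monotone and preserve directed suprema. Infinite sums are suprema of finite ones. A sum is $0$ only if all its summands are $0$. Examples are the Booleans $\mathbb B$, $\mathbb N\cup\{\infty\}$ and $[0,\infty]$. None of these three has zero divisors.

The category $\R_!$ has sets as objects, and its arrows from $A$ to $B$ are the matrices in $\R^{\Mf(A)\times B}$. For $f:A\to B$, $g:B\to C$ and $b=[\beta_1,\ldots,\beta_n]$, set
\[f^b_a=\sum_{a_1+\cdots+a_n=a}\ \prod_{i=1}^n f_{a_i,\beta_i},\qquad (g\circ f)_{a,\gamma}=\sum_{b\in\Mf(B)}g_{b,\gamma}\,f^b_a .\]
The first sum ranges over $n$-tuples, and does not depend on the enumeration of $b$. The identity has entry $1$ at each $([\alpha],\alpha)$, and $0$ elsewhere. This category is cartesian closed, with disjoint union as product and $\Mf(A)\times B$ as exponential \cite{LMMP}. We have $\mathbb B_!=\MRel$.

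We order arrows entrywise. An arrow $f$ \emph{has a constant term} if $f_{[],\beta}\ne0$ for some $\beta$.

\subsection{Interpreting $\lambda$-terms}

\begin{definition}
A \emph{model over $\R$} is a triple $\mathcal U=(U,\App,\Lam)$, where $U$ is a non-empty set and, with $W=\Mf(U)\times U$, the arrows $\App:U\to W$ and $\Lam:W\to U$ of $\R_!$ satisfy $\App\circ\Lam=\mathrm{id}$. A \emph{relational model} is a model over $\mathbb B$.
\end{definition}

A \emph{context} is a finite multiset $\Gamma$ over $\mathcal V\times U$. We write $\Gamma(x)\in\Mf(U)$ for its part at $x$, and $x:a$ for the context whose only part is $a$, at $x$. The empty context is written $0$. A term is interpreted by an arrow $\mathcal V\times U\to U$, that is, by a matrix indexed by pairs $(\Gamma,\alpha)$. Currying and evaluation are given by
\begin{align*}
\abs_x(F)_{\Gamma,(a,\alpha)}&=F_{\Gamma+(x:a),\,\alpha}\quad\text{if $\Gamma(x)=[]$, and $0$ otherwise},\\
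\ev(F,G)_{\Gamma,\alpha}&=\sum_{a}\ \sum_{\Gamma_0+\Gamma_1=\Gamma}F_{\Gamma_0,(a,\alpha)}\,G^a_{\Gamma_1}.
\end{align*}

\begin{definition}
The matrix $\sem x$ has entry $1$ at each $(x:[\alpha],\alpha)$, and $0$ elsewhere. We set
\[\sem{\lambda x.u}=\Lam\circ\abs_x\sem u,\qquad\sem{(v)u}=\ev(\App\circ\sem v,\sem u),\qquad\sem\bot=0 .\]
The theory $\Th(\mathcal U)$ is the set of equations $t=t'$ between $\lambda$-terms such that $\sem t=\sem{t'}$.
\end{definition}

This is the usual interpretation in a cartesian closed category \cite[Section 5.5]{Bar}. It satisfies the substitution property
\begin{equation}\label{eq:subst}
\ev(\abs_x\sem u,\sem v)=\sem{u[v/x]} .
\end{equation}
The proof of (\ref{eq:subst}), by induction on $u$, uses only the cartesian closed structure. It is therefore valid for any two arrows in place of $\App$ and $\Lam$. With $\App\circ\Lam=\mathrm{id}$, it shows that $\Th(\mathcal U)$ is a $\lambda$-theory. This theory is consistent, since $\sem x\ne\sem y$ for distinct variables.

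\begin{fact}\label{f:noconst}
In every model, $\App$ has no constant term.
\end{fact}
\begin{proof}
For $p\in W$, the scalar $\App_{[],p}$ is a summand of $(\App\circ\Lam)_{[],p}=0$.
\end{proof}

\subsection{Non-linearity}

Unlike $\App$, the arrow $\Lam$ can have a constant term.

\begin{ex}\label{ex:lazy}
Let $U$ be the least set with $U=\{\star\}\cup(\Mf(U)\times U)$, where $\star$ is not a pair. Let $\Lam$ have entry $1$ at $([],\star)$ and at each $([p],p)$ with $p\in W$. Let $\App$ have entry $1$ at each $([p],p)$. All other entries are $0$. This is a model over any $\R$.

Now choose any function $n:W\to\mathbb N$, and move the entry of $\App$ from $([p],p)$ to $([p,\star,\ldots,\star],p)$, with $n(p)$ copies of $\star$. We still have $\App\circ\Lam=\mathrm{id}$, and $\App$ can now have unbounded degree.
\end{ex}

\section{Non-idempotent intersection types}\label{s:types}

In this section, $\mathcal U$ is a relational model, and we view $\App$ and $\Lam$ as relations.

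\subsection{The type system of a model}

We write $\Gamma\vdash t:\alpha$ when $\sem t_{\Gamma,\alpha}=1$. We write $\Gamma\vdash t:[\alpha_1,\ldots,\alpha_n]$ when $\Gamma=\Gamma_1+\cdots+\Gamma_n$ with $\Gamma_i\vdash t:\alpha_i$ for all $i$. In particular, $\Gamma\vdash t:[]$ means $\Gamma=0$. Unfolding the interpretation shows that $\vdash$ is generated by the axiom $x:[\alpha]\vdash x:\alpha$ and the rules
\[
\frac{\Gamma_i+(x:a_i)\vdash u:\beta_i\quad(1\le i\le n)}{\Gamma_1+\cdots+\Gamma_n\vdash\lambda x.u:\alpha}
\quad\text{if }([(a_1,\beta_1),\ldots,(a_n,\beta_n)],\alpha)\in\Lam,
\]
\[
\frac{\Gamma\vdash v:b\qquad\Delta\vdash u:a}{\Gamma+\Delta\vdash(v)u:\alpha}
\quad\text{if }(b,(a,\alpha))\in\App ,
\]
where $\Gamma_i(x)=[]$ in the first rule. For a graph model whose injection is an inclusion, these are the rules of System $R$ of \cite{dC}.

\subsection{Codes and keys}

\begin{definition}
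For $\alpha\in U$, let $\Lam^{-1}(\alpha)$ be the set of all $c$ with $(c,\alpha)\in\Lam$. The point $\alpha$ is
\begin{itemize}
\item \emph{reached} if $\Lam^{-1}(\alpha)\neq\emptyset$;
\item a \emph{constant} if $[]\in\Lam^{-1}(\alpha)$;
\item a \emph{blank} if $\Lam^{-1}(\alpha)=\{[]\}$;
\item a \emph{code} of $p\in W$ if $\Lam^{-1}(\alpha)=\{[p]\}$.
\end{itemize}
A \emph{key} of $p\in W$ is a multiset $b$ of reached points such that $(b,p)\in\App$.
\end{definition}

Blanks are constants, and no constant is a code. A code determines the pair $(a,\beta)$ that it codes, and we set $\ar(\alpha)=a$ and $\res(\alpha)=\beta$.

\begin{lemma}\label{l:key}
Every $p\in W$ has a key. Every key of $p$ consists of one code of $p$ and some number of blanks.
\end{lemma}
\begin{proof}
The equation $\App\circ\Lam=\mathrm{id}$ says that $[p]$ is the one and only multiset of the form $c_1+\cdots+c_n$, where $([\beta_1,\ldots,\beta_n],p)\in\App$ and $c_i\in\Lam^{-1}(\beta_i)$. Since $[p]$ has this form, a key exists.

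Given a key $[\beta_1,\ldots,\beta_n]$, choose $c_i\in\Lam^{-1}(\beta_i)$ for each $i$. Their sum is $[p]$, so one of them is $[p]$ and the others are empty. Replacing a single $c_i$ by another element of $\Lam^{-1}(\beta_i)$ cannot change the sum. Hence $\Lam^{-1}(\beta_i)=\{c_i\}$.
\end{proof}

For each $(a,\beta)\in W$, we fix a code of $(a,\beta)$ that occurs in a key, and denote it by $a\to\beta$. Arrows associate to the right, and $[]^k\to\beta$ abbreviates $[]\to\cdots\to[]\to\beta$ with $k$ arrows.

\subsection{Typing neutral terms}

\begin{definition}
Let $V$ be the set of points $\gamma$ such that $\res^j(\gamma)$ is defined and is a constant for some $j\ge0$. This $j$ is unique, and is the \emph{height} of $\gamma$. A point $\gamma\in V$ is \emph{idle} if $\ar(\res^i(\gamma))=[]$ for all $i$ below its height. For $m\in\Mf(V)$ and $j\geq1$, we set
\[m^{(j)}=\sum\ar(\res^{j-1}(\delta)),\]
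where $\delta$ ranges, with multiplicities, over the elements of $m$ of height at least $j$.
\end{definition}

All points of $V$ are reached, and $V$ is closed under $\res$ where the latter is defined. The next definition describes the auxiliary points that a variable needs, besides $\gamma$, in order to be applied $k$ times.

\begin{definition}
For $\gamma\in V$ of height at least $k$, we define $H_k(\gamma)\subseteq\Mf(V)$ by induction on $k$. First, $H_0(\gamma)=\{[]\}$. Next, $H_{k+1}(\gamma)$ consists of the multisets
\[h_0+\sum_{i=1}^n([\delta_i]+h_i)\]
such that $\delta_1,\ldots,\delta_n\in V$ have height $k$, the multiset $[\res^k(\gamma),\res^k(\delta_1),\ldots,\res^k(\delta_n)]$ is a key, $h_0\in H_k(\gamma)$, and $h_i\in H_k(\delta_i)$ for $i\ge 1$.
\end{definition}

By induction on $k$, all the points of a multiset in $H_k(\gamma)$ have height less than $k$.

\begin{lemma}\label{l:spine}
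Assume $\Gamma(y)\in\Mf(V)$. Then $\Gamma\vdash(y)t_1\ldots t_k:\alpha$ if, and only if, there are $\gamma\in V$ with $\res^k(\gamma)=\alpha$, a multiset $h\in H_k(\gamma)$ and contexts $\Delta_1,\ldots,\Delta_k$ such that
\[\Gamma=(y:[\gamma]+h)+\Delta_1+\cdots+\Delta_k\quad\text{and}\quad\Delta_j\vdash t_j:([\gamma]+h)^{(j)}\quad(1\le j\le k).\]
\end{lemma}
\begin{proof}
By induction on $k$. The case $k=0$ is the axiom.

Consider a derivation for $(y)t_1\ldots t_{k+1}$. Its last rule types $(y)t_1\ldots t_k$ with a multiset $b=[\beta_0,\ldots,\beta_n]$, non-empty by Fact~\ref{f:noconst}, and types $t_{k+1}$ with a multiset $a$, where $(b,(a,\alpha))\in\App$. The induction hypothesis gives, for each $i$, a point $\delta_i\in V$ with $\res^k(\delta_i)=\beta_i$, a multiset $h_i\in H_k(\delta_i)$, and typings of $t_1,\ldots,t_k$.

Each $\beta_i$ is in $V$, so $b$ is a key. By Lemma~\ref{l:key}, we may assume that $\beta_0$ is a code of $(a,\alpha)$ and that the other $\beta_i$ are blanks. Thus $\delta_1,\ldots,\delta_n$ have height $k$. Set $\gamma=\delta_0$ and $h=h_0+\sum_{i\ge1}([\delta_i]+h_i)$. Then $\res^{k+1}(\gamma)=\alpha$ and $h\in H_{k+1}(\gamma)$. For $j\le k$, the typings of $t_j$ add up to a typing with $([\gamma]+h)^{(j)}$, because $m\mapsto m^{(j)}$ is additive. Finally $([\gamma]+h)^{(k+1)}=a$, because $\gamma$ is the only point of height greater than $k$.

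Conversely, decompose $h\in H_{k+1}(\gamma)$ as in the definition, and set $\delta_0=\gamma$. For $j\le k$, split the typing of $t_j$ along the sum $\sum_{i\ge0}([\delta_i]+h_i)^{(j)}$. The induction hypothesis types $(y)t_1\ldots t_k$ with each $\res^k(\delta_i)$. These points form a key, which by Lemma~\ref{l:key} is a key of the pair coded by $\res^k(\gamma)$. This pair is $(([\gamma]+h)^{(k+1)},\alpha)$, so the application rule concludes.
\end{proof}

\begin{lemma}\label{l:idle}
If $\alpha\in V$ and $\gamma=a_1\to\cdots\to a_k\to\alpha$, then $H_k(\gamma)$ contains a multiset of idle points.
\end{lemma}
\begin{proof}
By induction on $k$, the case $k=0$ being clear. For $k+1$, the code $\res^k(\gamma)=a_{k+1}\to\alpha$ occurs in a key. Let $\omega_1,\ldots,\omega_n$ be the blanks of this key. The points $\delta_i=[]^k\to\omega_i$ are idle and have height $k$. The induction hypothesis provides multisets of idle points $h_0\in H_k(\gamma)$ and $h_i\in H_k(\delta_i)$, and we take $h_0+\sum_{i\geq1}([\delta_i]+h_i)$.
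\end{proof}

\section{Quantitative results}\label{s:quant}

In this section, $\mathcal U$ is a model over an arbitrary continuous semiring $\R$.

\subsection{A graded interpretation}

The power series $r=\sum_ir_i\varepsilon^i$ with coefficients in $\R$ form a continuous semiring $\R[[\varepsilon]]$, ordered coefficientwise. We regard $\App$ and $\Lam$ as arrows of $\R[[\varepsilon]]_!$.

\begin{definition}
The \emph{graded interpretation} $\seme t$ is the interpretation of $t$ in $\R[[\varepsilon]]_!$ with $\Lam$ replaced by $\Lam\circ(\varepsilon\cdot\mathrm{id})$. Thus
\[\seme{\lambda x.u}=\Lam\circ(\varepsilon\cdot\abs_x\seme u),\]
and the clauses for variables and applications are unchanged.
\end{definition}

In a relational model, the exponent of $\varepsilon$ counts the premises of the abstraction rules in a type derivation.

For $r\in\R[[\varepsilon]]$, set $r_{<n}=\sum_{i<n}r_i\in\R$. Write $r\preceq r'$ if $r_{<n}\le r'_{<n}$ for all $n$. Both notations extend entrywise to matrices.

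\begin{fact}\label{f:trunc}
\begin{enumerate}
\item The preorder $\preceq$ is compatible with arbitrary sums and with products, and $\varepsilon r\preceq r$.
\item The map $r\mapsto r_{<n}$ preserves arbitrary sums, and $(rs)_{<n}\le r_{<n}\,s_{<n}$.
\item For every term $t$, we have $\sem t=\sup_n(\seme t)_{<n}$.
\end{enumerate}
\end{fact}
\begin{proof}
The assertions on sums are immediate. Those on products follow from $(rs)_{<n}=\sum_{i<n}r_i\,s_{<n-i}$. Also $(\varepsilon r)_{<n+1}=r_{<n}\le r_{<n+1}$. For (iii), the map $r\mapsto\sum_ir_i$ preserves arbitrary sums and finite products, fixes $\R$ and sends $\varepsilon$ to $1$. So it sends $\seme t$ to $\sem t$.
\end{proof}

\subsection{Relating degree and execution time}

\begin{prop}\label{p:step}
If $t\to_wt'$, then $\seme t\preceq\varepsilon\,\seme{t'}$.
\end{prop}
\begin{proof}
Let $t=(\lambda x.u)v\,t_1\ldots t_k$. We proceed by induction on $k$.

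For $k=0$, we use $\App\circ\Lam=\mathrm{id}$, the linearity of $\ev$ in its first argument, and (\ref{eq:subst}) for the graded interpretation:
\[\seme{(\lambda x.u)v}=\ev(\varepsilon\cdot\abs_x\seme u,\seme v)=\varepsilon\,\seme{u[v/x]}.\]

For the inductive step, assume $F\preceq\varepsilon F'$. For every non-empty multiset $b$, Fact~\ref{f:trunc}(i) gives
\[F^b\preceq\varepsilon^{|b|}F'^{\,b}\preceq\varepsilon F'^{\,b}.\]
By Fact~\ref{f:noconst}, only non-empty multisets contribute to $\App\circ F$. Hence $\App\circ F\preceq\varepsilon(\App\circ F')$, and $\ev(\App\circ F,G)\preceq\varepsilon\,\ev(\App\circ F',G)$ for every $G$.
\end{proof}

\begin{corollary}\label{c:time}
If the coefficient of $\varepsilon^n$ in some entry of $\seme t$ is non-zero, then the weak head reduction of $t$ has at most $n$ steps. In particular, $\LL(t)=\bot$ implies $\sem t=0$.
\end{corollary}
\begin{proof}
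If $t$ reduces to $t'$ in $n+1$ steps, then $\seme t\preceq\varepsilon^{n+1}\seme{t'}$, and so $(\seme t)_{<n+1}=0$. The last assertion follows by Fact~\ref{f:trunc}(iii).
\end{proof}

\subsection{Relating semantics and approximants}

\begin{theorem}\label{th:approx}
In every model over a continuous semiring, $\sem t$ is the least upper bound of $\{\sem A : A\in\mathcal A(t)\}$. Consequently, $\mathcal L\subseteq\Th(\mathcal U)$.
\end{theorem}
\begin{proof}
For $A\in\mathcal A(t)$, we have $\sem A\le\sem t$ by induction on $A$, since the interpretation is monotone and invariant under $\to_w$.

By Fact~\ref{f:trunc}(iii), it remains to find, for all $n$ and $t$, some $A\in\mathcal A(t)$ with $(\seme t)_{<n}\le\sem A$. We use lexicographic induction on $n$ and the size of $t$. For $n=0$, take $A=\bot$. For $n>0$, there are three cases.
\begin{itemize}
\item If $t\to_wt'$, then $(\seme t)_{<n}\le(\seme{t'})_{<n-1}$ by Proposition~\ref{p:step}. Since $\mathcal A(t)=\mathcal A(t')$, the induction hypothesis concludes.
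\item If $t=\lambda x.u$, take $A\in\mathcal A(u)$ with $(\seme u)_{<n}\le\sem A$. By Fact~\ref{f:trunc}(i) and (ii),
\[(\seme t)_{<n}\le\Lam\circ\abs_x\big((\seme u)_{<n}\big)\le\sem{\lambda x.A}.\]
\item If $t=(x)t_1\ldots t_k$, take $A_j\in\mathcal A(t_j)$ with $(\seme{t_j})_{<n}\le\sem{A_j}$. Fact~\ref{f:trunc}(ii) gives
\[\ev(\App\circ F,G)_{<n}\le\ev(\App\circ F_{<n},G_{<n})\]
for all $F$ and $G$. Applying this $k$ times yields $(\seme t)_{<n}\le\sem{(x)A_1\ldots A_k}$.\qedhere
\end{itemize}
\end{proof}

\section{Qualitative results}\label{s:qual}

\subsection{Separating L\'evy--Longo trees}

In this subsection, $\mathcal U$ is a relational model that has a constant $\star$. We also fix an integer $L$, which will bound the number of arguments of the neutral terms under consideration.

\begin{definition}
A point of $V$ is \emph{marked} if it is not idle and has height at least $L$. A context is \emph{tame} if each of its points is idle or marked. For tame contexts, we write $\Gamma'\sqsubseteq\Gamma$ if $|\Gamma'|\le|\Gamma|$ and, at every variable, $\Gamma'$ and $\Gamma$ have the same multiset of marked points.

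We write $t\rhd t'$ if there are a tame context $\Gamma$ and a point $\alpha$ such that $\Gamma\vdash t:\alpha$, while $\Gamma'\vdash t':\alpha$ holds for no tame $\Gamma'\sqsubseteq\Gamma$. The pair $(\Gamma,\alpha)$ is then called a \emph{witness}.
\end{definition}

The relation $\rhd$ depends only on $\sem t$ and $\sem{t'}$, and it implies $\sem t\ne\sem{t'}$. For $N\ge1$, set
\[\mu_N=[]^L\to[\underbrace{\star,\ldots,\star}_{N}]\to\star .\]
These points are marked, have height $L+1$, and are pairwise distinct. If $\gamma\in V$ and $\res^k(\gamma)=\mu_N$, then $\gamma$ is marked and has height $k+L+1$.

\begin{lemma}\label{l:root}
We have $t\rhd t'$ in each of the following cases:
\begin{enumerate}
\item $t$ is an abstraction, and either $t'$ is neutral or $\LL(t')=\bot$;
\item $t=(y)t_1\ldots t_k$, and either $\LL(t')=\bot$ or $t'=(y')t'_1\ldots t'_{k'}$ with $(y',k')\ne(y,k)$.
\end{enumerate}
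\end{lemma}
\begin{proof}
If $\LL(t')=\bot$, then $t'$ has no typing by Corollary~\ref{c:time}. In that case it suffices to type $t$ in a tame context, which we do below.

(i) We have $0\vdash t:\star$. The only $\Gamma'\sqsubseteq0$ is $0$, and by Lemma~\ref{l:spine} a neutral term has no typing in the empty context.

(ii) Let $\gamma=[]^k\to\mu_1$. By Lemma~\ref{l:idle}, take a multiset of idle points $h\in H_k(\gamma)$, and set $\Gamma=(y:[\gamma]+h)$. Then $\Gamma\vdash t:\mu_1$ by Lemma~\ref{l:spine}.

Suppose that a tame $\Gamma'\sqsubseteq\Gamma$ satisfies $\Gamma'\vdash(y')t'_1\ldots t'_{k'}:\mu_1$. By Lemma~\ref{l:spine}, $\Gamma'(y')$ contains a point $\gamma'$ with $\res^{k'}(\gamma')=\mu_1$. This point is marked, so $y'=y$ and $\gamma'=\gamma$. Comparing heights gives $k'=k$, a contradiction.
\end{proof}

\begin{lemma}\label{l:abs}
If $u\rhd u'$, then $\lambda x.u\rhd\lambda x.u'$.
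\end{lemma}
\begin{proof}
Write a witness as $(\Gamma+(x:a),\beta)$ with $\Gamma(x)=[]$. Then $\Gamma\vdash\lambda x.u:a\to\beta$.

Suppose that a tame $\Gamma'\sqsubseteq\Gamma$ satisfies $\Gamma'\vdash\lambda x.u':a\to\beta$. Since $a\to\beta$ is a code of $(a,\beta)$, the last rule has the single premise $\Gamma'+(x:a)\vdash u':\beta$. This context is tame and $\Gamma'+(x:a)\sqsubseteq\Gamma+(x:a)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:arg}
If $1\le j\le k\le L$ and $t_j\rhd t'_j$, then $(y)t_1\ldots t_k\rhd(y)t'_1\ldots t'_k$.
\end{lemma}
\begin{proof}
Let $(\Delta,\beta)$ be a witness for $t_j\rhd t'_j$. Since $\Delta(y)$ is finite, we can choose $N$ such that no point $\delta$ of $\Delta(y)$ satisfies $\res^k(\delta)=\mu_N$. Set
\[\gamma=[]^{j-1}\to[\beta]\to[]^{k-j}\to\mu_N .\]
By Lemma~\ref{l:idle}, $H_k(\gamma)$ contains multisets of idle points. Let $h$ be one of them \emph{of least cardinality}, and set
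\[\Gamma=(y:[\gamma]+h)+\Delta .\]
This context is tame. For $1\le i\le k$, the multiset $([\gamma]+h)^{(i)}$ is $[\beta]$ if $i=j$, and is empty otherwise. So $\Gamma\vdash(y)t_1\ldots t_k:\mu_N$ by Lemma~\ref{l:spine}.

Suppose that a tame $\Gamma'\sqsubseteq\Gamma$ satisfies $\Gamma'\vdash(y)t'_1\ldots t'_k:\mu_N$. Let $\gamma'$, $h'$ and $\Delta'_1,\ldots,\Delta'_k$ be given by Lemma~\ref{l:spine}.

The point $\gamma'$ is marked, so it occurs in $[\gamma]+\Delta(y)$. By the choice of $N$, we get $\gamma'=\gamma$. The points of $h'$ have height less than $k\le L$, so they are not marked. Since $\Gamma'$ is tame, they are idle.

This has two consequences. First, $|h'|\ge|h|$ by the choice of $h$. Second, $\Delta'_i=0$ for $i\ne j$, and $\Delta'_j\vdash t'_j:\beta$. Thus
\[\Gamma'=(y:[\gamma]+h')+\Delta'_j .\]
The context $\Delta'_j$ is therefore tame and has the same marked points as $\Delta$. Moreover,
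\[|\Delta'_j|=|\Gamma'|-1-|h'|\le|\Gamma|-1-|h|=|\Delta| .\]
Hence $\Delta'_j\sqsubseteq\Delta$, which contradicts the choice of $(\Delta,\beta)$.
\end{proof}

\begin{prop}\label{p:sep}
In a relational model that has a constant, $\LL(t)\ne\LL(t')$ implies $\sem t\ne\sem{t'}$.
\end{prop}
\begin{proof}
Take a shortest path leading to a node at which the two trees differ, using the same names for corresponding bound variables along the path. Choose $L$ at least as large as the number of arguments of every neutral node on the path.

The interpretation is invariant under $\to_w$, so at each node we may replace the two terms by their weak head normal forms whenever these exist. At the last node, Lemma~\ref{l:root} applies to the two terms, in one order or the other. At every earlier node, the two terms are both abstractions, or both neutral with the same head and the same number of arguments. Lemmas~\ref{l:abs} and~\ref{l:arg} carry $\rhd$ back to the root. Hence $t\rhd t'$ or $t'\rhd t$.
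\end{proof}

\subsection{The non-sensible theory}

\begin{theorem}\label{th:main}
Let $\mathcal U$ be a relational model or, more generally, a model over a continuous semiring $\R$ without zero divisors.
\begin{enumerate}
\item If $\Lam$ has no constant term, then $\mathcal B\subseteq\Th(\mathcal U)\subseteq\mathcal H^*$.
\item If $\Lam$ has a constant term, then $\Th(\mathcal U)=\mathcal L$.
\end{enumerate}
Consequently, among the theories of models over $\R$, the theory $\mathcal L$ is the least one and the only non-sensible one.
\end{theorem}
\begin{proof}
(i) We have $\sem{\lambda x.\bot}=\Lam\circ0=0=\sem\bot$. So, by Theorem~\ref{th:approx}, $\sem t$ is the least upper bound of the interpretations of the finite approximants of the B\"ohm tree of $t$. Hence $\mathcal B\subseteq\Th(\mathcal U)$. Being sensible and consistent, $\Th(\mathcal U)$ is contained in $\mathcal H^*$.

(ii) Theorem~\ref{th:approx} gives $\mathcal L\subseteq\Th(\mathcal U)$. For the converse, consider the map $\R\to\mathbb B$ that sends every non-zero scalar to $1$. It preserves arbitrary sums and, as $\R$ has no zero divisors, finite products. It therefore turns $\mathcal U$ into a relational model that has a constant, and it commutes with the interpretation. Two terms with the same interpretation in $\mathcal U$ have the same interpretation in that model. By Proposition~\ref{p:sep}, they have the same L\'evy--Longo tree.

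Finally, $\mathcal L$ is contained in the theory of every model by Theorem~\ref{th:approx}, and it is attained in Example~\ref{ex:lazy}.
\end{proof}

\begin{corollary}\label{c:excluded}
No model over a continuous semiring without zero divisors has as its theory $\lambda\beta$, $\lambda\beta\eta$, $\mathcal H$, or the observational theory of the pure lazy $\lambda$-calculus of \cite{AO}.
\end{corollary}
\begin{proof}
The first two theories are not sensible, and they separate $\Omega$ from $(\Omega)x$, which $\mathcal L$ equates. The theory $\mathcal H$ is sensible and does not contain $\mathcal B$. The lazy theory separates $\Omega$ from $\lambda x.\Omega$, so it is not sensible. It equates $\lambda x.(x)x$ and $\lambda x.(x)\lambda y.(x)y$ \cite{San}, so it is not $\mathcal L$.
\end{proof}

The arrows of the cartesian closed category of probabilistic coherence spaces \cite{DE} are matrices of non-negative reals. Their composition, products and exponentials are computed on webs as in $[0,\infty]_!$. A reflexive object of that category with a non-empty web is thus a model over $[0,\infty]$ with the same interpretation. Theorems~\ref{th:approx} and~\ref{th:main}(i)--(ii) and Corollary~\ref{c:excluded} apply to it.

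\subsection{Sensible theories beyond graph models}

A \emph{relational graph model} is given by an injection $i:W\to U$, with
\[\Lam=\{([p],i(p)) : p\in W\},\qquad\App=\{([i(p)],p) : p\in W\}.\]
It validates $\eta$ when $i$ is surjective. For $n\in\mathbb N$, set $P_n=\lambda x_0.\ldots\lambda x_n.x_0$ and $e=\lambda z.(y)z$. We consider the equation
\[(y)P_n\,y=(y)P_n\,e.\tag{$E_n$}\]

\begin{lemma}\label{l:graph}
A relational graph model that satisfies some $E_n$ validates $\eta$.
\end{lemma}
\begin{proof}
Suppose that some $o\in U$ is outside the range of $i$, and set $\gamma=[]\to[o]\to o$. Then $y:[\gamma,o]\vdash(y)P_n\,y:o$. In a derivation of the same typing for $(y)P_n\,e$, the head variable cannot have type $o$, since $o$ does not occur in $\App$. If it has type $\gamma$, then $e$ must have type $o$. This is impossible, since $o$ is not reached. So $E_n$ fails.
\end{proof}

\begin{definition}
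Let $U$ be the least set with $U=\{o\}\cup(\Mf(U)\times U)$, where $o$ is not a pair. Write $a\to\beta$ for the pair $(a,\beta)$, and set $\alpha_n=[o]\to[]^n\to o$. For $S\subseteq\mathbb N$, define $\mathcal U_S$ by $\Lam=\{([p],p) : p\in W\}$ and
\[\App=\{([p],p) : p\in W\}\ \cup\ \{([o],\,[\alpha_n]\to a\to\beta) : n\in S,\ a\in\Mf(U),\ \beta\in U\}.\]
\end{definition}

Since $o$ is not reached, $\App\circ\Lam=\mathrm{id}$. Thus $\mathcal U_S$ is a relational model, and both of its arrows are linear.

\begin{prop}\label{p:En}
The model $\mathcal U_S$ satisfies $E_n$ if, and only if, $n\in S$.
\end{prop}
\begin{proof}
The types of $P_n$ are the points $[\beta]\to[]^n\to\beta$. So $P_n$ has type $\alpha_m$ if, and only if, $m=n$. The typings of $e$ are the judgements $y:[\delta]\vdash e:p$ with $([\delta],p)\in\App$. In particular, $e$ never has type $o$. If $\delta$ is a pair, then in the context $y:[\delta]$ both $y$ and $e$ have $\delta$ as their only type.

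Assume $n\in S$, and let $Q$ be $y$ or $e$. A context that types $(y)P_n\,Q$ has the form $y:m$. There are two cases.
\begin{itemize}
\item The point $o$ does not occur in $m$. Then each typing of $Q$ used in a derivation has a context $y:[\delta]$ with $\delta$ a pair. We can exchange $y$ and $e$ there, so the two sides of $E_n$ have the same types in the context $y:m$.
\item We have $m=[o,\delta_1,\ldots,\delta_r]$. For each $l$, there is $\tau_l$ with $y:[\delta_l]\vdash Q:\tau_l$. (When $Q=e$ and $\delta_l=o$, this uses $S\ne\emptyset$.) Let $\beta$ be any point. Give the head variable the type $o$, and use
\[([o],\,[\alpha_n]\to[\tau_1,\ldots,\tau_r]\to\beta)\in\App .\]
This derives $y:m\vdash(y)P_n\,Q:\beta$. So both sides of $E_n$ have every type in the context $y:m$.
\end{itemize}

Assume $n\notin S$, and set $\gamma=[]\to[o]\to o$. Then $y:[\gamma,o]\vdash(y)P_n\,y:o$. Consider a derivation of the same typing for $(y)P_n\,e$. If the head variable has type $o$, then $P_n$ has type $\alpha_m$ for some $m\in S$. If it has type $\gamma$, then $e$ has type $o$. Both are impossible.
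\end{proof}

\begin{theorem}\label{th:continuum}
For non-empty sets $S\subseteq\mathbb N$, the theories $\Th(\mathcal U_S)$ are pairwise distinct, strictly contain $\mathcal B$, and are not extensional. None of them is the theory of a relational graph model.
\end{theorem}
\begin{proof}
They are pairwise distinct by Proposition~\ref{p:En}. They contain $\mathcal B$ by Theorem~\ref{th:main}(i), and the inclusion is strict because the two sides of $E_n$ have different B\"ohm trees. They are not extensional, because $y$ has type $o$ in the context $y:[o]$ and $e$ does not. Each of them contains some $E_n$, so the last assertion follows from Lemma~\ref{l:graph}.
\end{proof}

\end{document}
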